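\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\M{{\mathcal M}}
\newcommand\cE{{\mathcal E}}
\newcommand\car{{\mathbf 1}}
\newcommand\PP{{\mathbf P}}
\newcommand\esp[1]{{\mathbf E}\left[#1\right]}
\newcommand\pr[1]{{\mathbf P}\left[#1\right]}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}

\title[Exact solution of the EDF queue]{Exact solution of the EDF queue with impatient customers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the loss probability of the M/GI/1+GI queue under the Earliest
Deadline First discipline, for general service and patience distributions and
at any load. The law of the busy period is characterized by two Volterra
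equations in one real variable, which are solved by an explicit recursion. We
deduce the stationary law of the number of waiting customers whose time credit
is below a given level, and the probability that a customer of given patience
is lost. We also prove that, for a given mean, deterministic patience
minimizes the losses, and we characterize the fraction of work lost under
preemptive service.
\end{abstract}
\maketitle

\section{Introduction}
A voice packet that is delivered too late is useless, and a caller who is kept
on hold too long hangs up. In such systems each customer comes with a
\emph{patience}, or initial time credit, and is lost if this credit runs out
before service begins. The first thing a designer needs to know is the
proportion of customers who are lost.

The Earliest Deadline First (EDF) discipline always selects the waiting
customer whose residual credit is smallest. In the standard single server
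models it minimizes the losses, whether they are counted in customers
\cite{PTW,Moyal} or in work \cite{KLRS}. Its loss probability is therefore the
benchmark for the other disciplines.

Under the FIFO discipline, the loss probability has long been known. Barrer
\cite{Barrer} treated exponential services and deterministic patience. For the
M/GI/1+GI queue, the workload is a one-dimensional Markov process whose
stationary density solves a Volterra equation, and this gives the loss
probability as a series \cite{Daley,BBH,IT}. Under EDF, a Markovian description
has to record the credits of all the waiting customers. Decreusefond and Moyal
\cite{DM} pointed out that no formula was available in that case, except when
the patience is deterministic and EDF coincides with FIFO.

Two substitutes have been developed. The first consists of bounds and numerical
approximations \cite{HTT,KM,DJS13}. The second consists of limit theorems in
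which the patience tends to infinity. The fluid limit of the measure-valued
\emph{profile} of the time credits was studied in \cite{DM}, established for
general distributions by Atar, Biswas, Kaspi and Ramanan \cite{ABK,ABKR}, and
extended to networks in \cite{AS}. Following \cite{DLS}, Kruk, Lehoczky, Ramanan
and Shreve \cite{KLRS} obtained the diffusion limit of the preemptive queue,
and derived from it an approximation of the lost work when the load is close
to one. To our knowledge, the exact loss probability has remained unknown even
when the service and patience times are both exponential.

We determine it for the M/GI/1+GI-EDF queue. Let $\lambda$ be the arrival rate,
$F$ the service distribution, $\rho$ the load and $D$ the patience. Put
$H(t)=\lambda\esp{D\wedge t}$. We prove (Theorem~\ref{thm:main}) that the law
$u$ of the busy period and an auxiliary measure $y$ form the unique solution of
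\begin{align*}
e^{H(t)}\sum_{k\ge0}\frac{(-H(t))^k}{k!}\,(u^{*k}*y)(dt)&=\delta_0(dt),\\
e^{H(t)}\sum_{i,k\ge0}\frac{(-H(t))^k}{k!}\,(u^{*(i+k)}*y)(dt)&=\sum_{n\ge0}F^{*n}(dt),
\end{align*}
and that the loss probability equals
$$\pi=1-\frac{y(\R_+)}{1+\rho\,y(\R_+)}.$$
These equations can be solved term by term. As in the FIFO case, the general
answer is a series (Theorem~\ref{thm:series}). It is a finite sum when the
patience is bounded and the service times are bounded away from zero. For
exponential patience the equations reduce to a recursion on pairs of numbers,
and for two classes of deadlines they give a closed Laplace transform.

The proof does not use the generator of the profile. Let $X_t$ be the number of
service opportunities wasted up to time $t$, minus the queue length. This
process is not Markovian, but it starts afresh whenever it reaches a new
maximum. Hence its law on the nonnegative integers is given by convolution
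powers of $u$, as in the classical theory of the busy period \cite{Takacs}. On
the other hand, under EDF the customers whose deadline precedes $t$ do not see
the others, a fact which also underlies \cite{ABKR}. Our main observation is
that $X_t$ is therefore the difference between a \emph{nonnegative} variable
and an \emph{independent} Poisson variable of mean $H(t)$. The Poisson part can
be removed by deconvolution. The two equations state that what remains, at a
service epoch, has no mass at zero and has total mass one. The Poisson
assumption on the arrivals is essential at this point.

The same method gives the stationary law of the smallest time credit, whose
convergence is the main hypothesis of the fluid limit theorem of \cite{DM}, and
the loss probability of a customer as a function of its patience
(Theorem~\ref{thm:profile}). It also characterizes the lost work in the model
of \cite{KLRS} with Poisson arrivals (Theorem~\ref{thm:pre}). By a separate
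argument, we find exactly when one patience distribution always causes more
losses than another (Theorem~\ref{thm:order}). In particular, deterministic
patience is the best for a given mean. This was known under FIFO \cite{IT}.
Under EDF, the comparison had been examined by simulation by Das, Jenkins and
Sengupta \cite{DJS11}.

The plan is the following. Section~\ref{sec:prelim} fixes the notation. In
Section~\ref{sec:eq} we introduce the equations and prove uniqueness. The queue
is described in Section~\ref{sec:model} and solved in Section~\ref{sec:loss}.
Sections~\ref{sec:profile}, \ref{sec:order} and \ref{sec:pre} deal with the
stationary profile, the comparison of patience distributions and preemptive
service. Particular cases, including several exponential servers, are worked
out in Section~\ref{sec:app}.

\section{Preliminaries}
\label{sec:prelim}
Let $\M$ be the space of signed measures on $\R_+$ with finite total variation
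on bounded sets. For $\phi\in\M$ and a locally bounded Borel function $g$, we
write $g\cdot\phi$ for the measure $g(t)\phi(dt)$, and
$(\phi*g)(t)=\int_{[0,t]}g(t-s)\,\phi(ds)$. Convolution powers are denoted by
$\phi^{*k}$, with $\phi^{*0}=\delta_0$. A hat denotes the Laplace transform of
a measure or of a function.

For every integer $k\ge0$ and every \emph{real} $x$, set
$$p_k(x):=e^{-x}\frac{x^k}{k!},\qquad e_k(x):=\sum_{i=0}^k\frac{x^i}{i!}.$$
Then $\sum_kp_k(x)=1$, $\sum_k|p_k(x)|\le e^{2|x|}$, $p_k(0)=\car_{\{k=0\}}$, and
\begin{equation}
\label{eq:group}
\sum_{i+j=k}p_i(x)p_j(x')=p_k(x+x').
\end{equation}

\begin{lemma}
\label{lem:deconv}
Let $N$ be an integer-valued random variable, and $Z$ an independent Poisson
variable of mean $z$. For all $c\in\R$ and $i\in\Z$,
$$\sum_{k\ge0}p_k(c-z)\,\pr{N-Z=i+k}=\sum_{k\ge0}p_k(c)\,\pr{N=i+k}.$$
The same holds with ``$\ge i+k$'' in place of ``$=i+k$'' on both sides.
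\end{lemma}
\begin{proof}
Substitute $\pr{N-Z=j}=\sum_lp_l(z)\pr{N=j+l}$, or its analogue for tails. The
double series converges absolutely, and \eqref{eq:group} applies.
\end{proof}

\section{The busy period equations}
\label{sec:eq}
Let $F$ be a probability measure on $(0,\infty)$, and $R:=\sum_{n\ge0}F^{*n}$
its renewal measure. Let $H:\R_+\to[0,\alpha]$ be a Borel function with
$H(0)=0$, where $\alpha<\infty$.

\begin{definition}
A pair $(u,y)\in\M^2$ with $u(\{0\})=0$ solves $E(H,F)$ if the measures
$x_j:=u^{*j}*y$ satisfy
\begin{equation}
\label{eq:E}
\sum_{k\ge0}p_k(-H)\cdot x_k=\delta_0,\qquad
\sum_{i\ge0}\sum_{k\ge0}p_k(-H)\cdot x_{i+k}=R.
\end{equation}
\end{definition}

For $T,\gamma>0$, the seminorm $\|\phi\|:=\int_{[0,T]}e^{-\gamma t}|\phi|(dt)$
is submultiplicative for convolution, and $\|u\|\to0$ as $\gamma\to\infty$. The
series in \eqref{eq:E} thus converge in total variation on bounded sets.
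Subtracting the first equation from the second and multiplying by $e^{-H}$, we
get the equivalent form
\begin{equation}
\label{eq:E2}
x_0=\delta_0-\sum_{j\ge1}\frac{(-H)^j}{j!}\cdot x_j,\qquad
x_1=e^{-H}\cdot(R-\delta_0)-\sum_{j\ge2}e_{j-1}(-H)\cdot x_j.
\end{equation}

\begin{theorem}
\label{thm:unique}
The system $E(H,F)$ has at most one solution.
\end{theorem}
\begin{proof}
Let $(u,y)$ and $(u',y')$ be solutions. By \eqref{eq:E2}, $y$ and $y'$ give
mass $1$ to $\{0\}$. Fix $T>0$ and $\varepsilon\in(0,1/2)$, and choose $\gamma$
so that $\|u\|$, $\|u'\|$, $\|y-\delta_0\|$ and $\|y'-\delta_0\|$ are at most
$\varepsilon$. With $a:=\|u-u'\|$ and $b:=\|y-y'\|$, we have
$$\|x_j-x'_j\|\le2j\varepsilon^{j-1}a+\varepsilon^jb,\qquad j\ge1.$$
The coefficients in \eqref{eq:E2} are bounded by $e^\alpha$. Hence, for a
constant $C$ depending only on $\alpha$,
$$b\le C(a+\varepsilon b),\qquad\|x_1-x_1'\|\le C\varepsilon(a+b).$$
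Since $u-u'=x_1-x_1'-(u-u')*(y-\delta_0)-u'*(y-y')$, we also have
$a\le(C+1)\varepsilon(a+b)$. Thus $a+b\le((C+1)^2+C)\,\varepsilon(a+b)$. For
$\varepsilon$ small, this forces the two solutions to agree on $[0,T]$.
\end{proof}

\section{The queue and its service slots}
\label{sec:model}
We consider the M/GI/1+GI-EDF queue:
\begin{itemize}
\item the arrivals form a Poisson process of intensity $\lambda>0$;
\item the service durations are i.i.d.\ with law $F$ on $(0,\infty)$ and finite
mean $1/\mu$, and the load $\rho:=\lambda/\mu$ is arbitrary;
\item the patience times are i.i.d.\ copies of an integrable variable $D\ge0$,
and the arrival, service and patience sequences are independent;
\item a customer arriving at $t$ with patience $d$ has \emph{deadline} $t+d$,
and is lost unless its service begins in its \emph{window} $[t,t+d]$;
\item the single server is non-idling and non-preemptive, the buffer is
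infinite, and the waiting customer with the earliest deadline is served first.
\end{itemize}
From now on,
$$H(t):=\lambda\esp{D\wedge t},\qquad K(t):=\lambda\esp{(D-t)^+},\qquad
\alpha:=\lambda\esp D=H(t)+K(t).$$
We denote by $u$ the law of the length of a busy period, by $\kappa$ the mean
number of services in a busy period, and by $\pi$ the long-run proportion of
lost customers.

It is convenient to erase the idle periods. Let $(S_n)_{n\in\Z}$ be a two-sided
random walk with $S_0=0$ and step law $F$. We call its points \emph{slots}.
Independently, let the customers $(t,d)$ form a Poisson process on
$\R\times\R_+$ of intensity $\lambda\,dt\otimes\PP_D$. Almost surely the
deadlines are distinct, and no arrival time or deadline is a slot. The
\emph{system started at $s$} uses only the slots after $s$ and the customers
arriving after $s$. At each slot, the waiting customer with the earliest
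deadline is served and removed. If nobody is waiting, the slot is
\emph{unused}.

Let $S_L$ be the first unused slot of the system started at $0$. In the
original queue, the service durations may be drawn in the order in which the
services begin. Hence $L$ and $S_L$ are distributed as the number of services
and the length of a busy period opened at time $0$.

Call $n$-th \emph{block} the length $S_n-S_{n-1}$ together with the customers
arriving in $(S_{n-1},S_n]$, time being counted from $S_{n-1}$. The blocks are
i.i.d., $L$ is a stopping time for them, and nobody waits at $S_L$. So the
system regenerates at its unused slots. It is a copy of the original queue in
which the idle periods, and the customers who end them, have been erased.

A slot is \emph{void} if it belongs to no window, which has probability
$e^{-\alpha}$. By the ergodic theorem, void slots have frequency $e^{-\alpha}$
in both directions. They are unused, so that $\kappa=\esp L\le e^\alpha$. The
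unused slots have frequency $1/\kappa$. In the original queue, a busy period and
the next idle period last $\kappa/\mu+1/\lambda$ on average, so the renewal
reward theorem gives
\begin{equation}
\label{eq:pi}
\pi=1-\frac{\kappa}{1+\rho\kappa}.
\end{equation}
All the systems started before a void slot agree from this slot on. Letting
$s\to-\infty$ thus defines the \emph{stationary system}, in which the slot $0$
is unused with probability $1/\kappa$.

In any of these systems, we say that a slot is \emph{$b$-free} if it is not
used by a customer of deadline at most $b$.

\begin{lemma}
\label{lem:priority}
Let $b\in\R$.
\begin{enumerate}[(i)]
\item Adding or removing customers of deadline larger than $b$ changes neither
the fate of the other customers nor the set of $b$-free slots.
\item If the slot $s$ is $b$-free, then after $s$ the customers of deadline at
most $b$ evolve as in the system started at $s$.
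\end{enumerate}
\end{lemma}
\begin{proof}
Whenever customers of deadline at most $b$ are waiting at a slot, the most
urgent of them is served. This gives (i), by induction on the slots. It also
shows that none of them is waiting at a $b$-free slot, which gives (ii).
\end{proof}

For the system started at $0$, define the right-continuous processes
\[\begin{array}{ll}
U_t:=&\text{number of unused slots in }(0,t],\\
Q_t:=&\text{number of customers waiting at }t,\\
N_t:=&\text{number of $t$-free slots in }(0,t],\\
Z_t:=&\text{number of customers arrived in $(0,t]$ with deadline larger than }t,
\end{array}\]
and put $X_t:=U_t-Q_t$. Note that $Z_t$ counts customers whether or not they
have already been served.

\begin{lemma}
\label{lem:key}
For all $t\ge0$,
\begin{equation}
\label{eq:key}
X_t=N_t-Z_t.
\end{equation}
Given the slots, $Z_t$ is a Poisson variable of mean $H(t)$, independent of
$N_t$. Moreover, $1\le N_{S_n}\le n$ almost surely for all $n\ge1$.
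\end{lemma}
\begin{proof}
A customer counted by $Z_t$ has not been lost by time $t$. Either it is one of
the $Q_t$ waiting customers, or it was served at a slot of $(0,t]$ which is
$t$-free and used. There are $N_t-U_t$ such slots, and each of them served a
customer counted by $Z_t$. Hence $Z_t=Q_t+N_t-U_t$.

By Lemma~\ref{lem:priority}, $N_t$ is a function of the slots and of the
customers of deadline at most $t$. The variable $Z_t$ counts the Poisson points
in a disjoint region, of measure $\lambda\int_0^t\pr{D>s}ds=H(t)$. Finally,
the slot $S_n$ is $S_n$-free, since no deadline equals $S_n$.
\end{proof}

\section{Loss probability}
\label{sec:loss}
For $j,n\ge0$, define the measures
\begin{gather*}
x_{j,n}(dt):=\pr{S_n\in dt,\,X_{S_n}=j},\qquad
\omega_{j,n}(dt):=\pr{S_n\in dt,\,N_{S_n}=j},\\
u_n(dt):=\pr{S_n\in dt,\,L=n}.
\end{gather*}
The first two vanish for $j>n$, and $u=\sum_{n\ge1}u_n$. Put
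$x_j:=\sum_nx_{j,n}$, $\omega_j:=\sum_n\omega_{j,n}$ and $y:=x_0$.

\begin{theorem}[Solution of the M/GI/1+GI-EDF queue]
\label{thm:main}
The pair $(u,y)$ is the unique solution of $E(H,F)$, and $\kappa=y(\R_+)$. In
particular,
$$\pi=1-\frac{y(\R_+)}{1+\rho\,y(\R_+)}.$$
\end{theorem}
\begin{proof}
Before $S_L$ we have $X_t\le0$. After $S_L$, the process $X-1$ and the slots
evolve as an independent copy of the original ones. Therefore
\begin{equation}
\label{eq:ladder}
x_{j,n}=\sum_{i=1}^nu_i*x_{j-1,n-i},\qquad j\ge1.
\end{equation}
Summing over $n$ gives $x_j=u^{*j}*y$.

Now condition on the slots, and apply Lemmas~\ref{lem:deconv} and \ref{lem:key}
at time $S_n$. For every bounded Borel function $c$ and all $i,n\ge0$,
\begin{equation}
\label{eq:deconv}
\sum_{k\ge0}p_k(c-H)\cdot x_{i+k,n}=\sum_{k\ge0}p_k(c)\cdot\omega_{i+k,n}.
\end{equation}
Taking $c=0$ and summing over $n$, we obtain
\begin{equation}
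\label{eq:omega}
\omega_i=\sum_{k\ge0}p_k(-H)\cdot(u^{*(i+k)}*y).
\end{equation}
By the last assertion of Lemma~\ref{lem:key},
\begin{equation}
\label{eq:boundary}
\omega_{0,n}=0\quad\text{and}\quad\sum_{i\ge1}\omega_{i,n}=F^{*n},\qquad n\ge1.
\end{equation}
Hence $\omega_0=\delta_0$ and $\sum_{i\ge0}\omega_i=R$. In view of
\eqref{eq:omega}, these are the equations \eqref{eq:E}. Uniqueness is
Theorem~\ref{thm:unique}.

It remains to compute $y(\R_+)$, the mean number of $n\ge0$ such that
$X_{S_n}=0$. For $j\ge0$, the indices $n$ with $U_{S_n}=j$ form one
regeneration cycle. In this cycle, $X_{S_n}=0$ if and only if $Q_{S_n}=j$. All
the cycles have the same law, so
$$y(\R_+)=\sum_{j\ge0}\esp{\#\{0\le n<L:\ Q_{S_n}=j\}}=\esp L=\kappa.$$
We conclude with \eqref{eq:pi}.
\end{proof}

\begin{theorem}[Explicit series]
\label{thm:series}
The measures $x_{j,n}$ and $u_n$ are obtained from $x_{0,0}=\delta_0$ by
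computing successively, for $n=1,2,\dots$,
\begin{align*}
x_{j,n}&=\sum_{i=1}^{n-j+1}u_i*x_{j-1,n-i}\qquad(2\le j\le n),\\
x_{1,n}&=e^{-H}\cdot F^{*n}-\sum_{j=2}^ne_{j-1}(-H)\cdot x_{j,n},\\
x_{0,n}&=-\sum_{j=1}^n\frac{(-H)^j}{j!}\cdot x_{j,n},\qquad
u_n=x_{1,n}-\sum_{i=1}^{n-1}u_i*x_{0,n-i}.
\end{align*}
Moreover,
$$\kappa=\sum_{n\ge0}x_{0,n}(\R_+)=\sum_{n\ge0}\kappa_n,\qquad\text{where }
\kappa_n:=\sum_{k=0}^np_k(-\alpha)\,x_{k,n}(\R_+).$$
Both series converge absolutely, and $|\kappa_n|\le e^{2\alpha}\esp{K(S_n)}$ for
$n\ge1$. In particular, if $D\le d$ and the service durations are at least
$\sigma_0>0$, then $\kappa_n=0$ for $n\ge\max(1,d/\sigma_0)$.
\end{theorem}
\begin{proof}
The formulas for $x_{j,n}$, $j\ge2$, and for $u_n$ restate \eqref{eq:ladder}.
The other two follow from \eqref{eq:boundary} and \eqref{eq:deconv} with $c=0$.

Each $x_k$ has mass $\kappa$. Hence
\begin{equation}
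\label{eq:B}
B:=\sum_{k\ge0}p_k(-\alpha)\,x_k
\end{equation}
is a finite signed measure, and $\kappa=B(\R_+)=\sum_n\kappa_n$, with
$\sum_n|\kappa_n|\le e^{2\alpha}\kappa$. Taking $c=-K$ and $i=0$ in
\eqref{eq:deconv} gives
\begin{equation}
\label{eq:kappan}
\kappa_n=\esp{p_{N_{S_n}}\bigl(-K(S_n)\bigr)}.
\end{equation}
The bound follows, since $N_{S_n}\ge1$ and $|p_k(-x)|\le xe^{2x}$ for $k\ge1$
and $x\ge0$.
\end{proof}

If $D=d$ is deterministic, then $N_{S_n}=n$ whenever $S_n\le d$. So
\eqref{eq:kappan} yields an alternating series of Erlang's type for the FIFO
queue:
\begin{equation}
\label{eq:det}
\kappa=\sum_{n\ge0}\esp{p_n\bigl(-\lambda(d-S_n)^+\bigr)}.
\end{equation}

\section{The stationary profile}
\label{sec:profile}
As in \cite{DM}, we represent the buffer by the point measure whose atoms are
the residual time credits of the waiting customers. Let $\nu$ be this profile
just before the slot $0$ of the stationary system. By the ergodic theorem, its
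law is the long-run law of the profile just before the service completions of
the original queue. Let $t_1(\nu)$ be the smallest atom of $\nu$, with
$t_1(0)=\infty$, and put
$$f(a):=\pr{t_1(\nu)>a}=\pr{\text{the slot $0$ is $a$-free}},\qquad a\ge0.$$
Once $(u,y)$ is known, only linear equations remain to be solved.

\begin{theorem}
\label{thm:profile}
\begin{enumerate}[(i)]
\item The function $f$ is the unique bounded Borel solution of
\begin{equation}
\label{eq:f}
\sum_{k\ge0}\int f(a+r)\,p_k\bigl(K(a+r)\bigr)\,u^{*k}(dr)=\frac1\kappa,\qquad a\ge0.
\end{equation}
\item For $a\ge0$ and $j\ge1$, with $\omega_i$ given by \eqref{eq:omega},
$$\pr{\nu((0,a])>j}=\sum_{i\ge0}\int f(a+r)\,p_{i+j}\bigl(H(a)+H(r)-H(a+r)\bigr)\,\omega_i(dr).$$
\item The equation $\sum_kp_k(-H)\,(u^{*k}*v)=1$ has a unique bounded Borel
solution $v$ on $\R_+$. Put
$$h:=1-\sum_{k\ge0}p_k(-H)\,(u^{*(k+1)}*v),\qquad
\pi(d):=\frac{\lambda\kappa}{1+\rho\kappa}\int_d^\infty f(a)h(a)\,da.$$
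A customer of patience $d$ is lost with probability $\pi(d)$. That is, for
every Borel set $A$, the long-run proportion of customers who have their
patience in $A$ and are lost is $\esp{\pi(D)\car_A(D)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $a\ge0$. Call a customer \emph{urgent} if its deadline is at most $a$, and
\emph{patient} otherwise. Let $s_0>s_1>\cdots$ be the $a$-free slots of the
stationary system in $(-\infty,0]$. Condition on the blocks between $S_{-n}$ and
$0$, and write $r=-S_{-n}$. The slot $S_{-n}$ is then $a$-free with probability
$f(a+r)$. By Lemma~\ref{lem:priority}, this event is independent of the number
of patient customers arrived before $S_{-n}$, which is Poisson of mean
$K(a+r)$.

(i) Let $A_{n,k}$ be the event that $S_{-n}$ is $a$-free, that exactly $k$
patient customers arrive before $S_{-n}$, and that $0$ is the $k$-th unused
slot of the system started at $S_{-n}$. For $k=0$, the last condition means
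$n=0$. The left-hand side of \eqref{eq:f} is $\sum_{n,k}\pr{A_{n,k}}$. So it
suffices to show that the $A_{n,k}$ partition the event that $0$ is unused in
the stationary system.

On each of these events $s_0=0$, by Lemma~\ref{lem:priority}, so we assume
this. Let $m_l$ be the number of patient arrivals in $(s_{l+1},s_l)$, and
$J:=\sum_lm_l<\infty$. The patient customers do not expire before time $0$, and
one of them is served at each $a$-free slot where some are waiting. Hence $0$
is unused in the system started at $s_i$ if and only if
\begin{equation}
\label{eq:ballot}
m_0+\dots+m_l\le l
\end{equation}
for all $l<i$, and it is unused in the stationary system if and only if
\eqref{eq:ballot} holds for all $l$. In the first case, the system started at
$s_i$ has $i-\sum_{l<i}m_l$ unused slots in $(s_i,0]$. The number of patient
arrivals before $s_i$ is $J-\sum_{l<i}m_l$, and these two numbers agree if and
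only if $i=J$. So at most one $A_{n,k}$ occurs, and one does exactly when
\eqref{eq:ballot} holds for all $l<J$. Since \eqref{eq:ballot} is automatic for
$l\ge J$, this proves \eqref{eq:f}.

For uniqueness, let $g$ be $e^{-K}$ times the difference of two bounded
solutions. Then
$$|g(a)|\le\sum_{k\ge1}\frac{K(a)^k}{k!}\int|g(a+r)|\,u^{*k}(dr).$$
Choose $a_0$ with $e^{K(a_0)}<2$. Taking the supremum over $a\ge a_0$ shows
that $g=0$ there. Thus $G:=\sup_ae^{\gamma a}|g(a)|$ is finite, and
$G\le(e^{\alpha\hat u(\gamma)}-1)G$. For $\gamma$ large, this gives $G=0$.

(ii) Remove the patient customers, and let $q=(\nu((0,a])-1)^+$ be the number
of customers waiting just after the slot $0$. For the system started at $s_i$,
the value of $U-Q$ at time $0$ is $i-q$. It equals $-j$ for exactly one $i\ge0$
if $q\ge j$, and for none otherwise. Hence $\pr{q\ge j}$ is the sum over
$n\ge0$ of the probabilities that $S_{-n}$ is $a$-free and that $U-Q=-j$ at
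time $0$ in the system started at $S_{-n}$.

The pathwise identity \eqref{eq:key} applies to this system. Its term $N$ is
unchanged by the removal. Its term $Z$ counts the arrivals in $(-r,0]$ with
deadline in $(0,a]$. Given the slots, it is an independent Poisson variable of
mean $\lambda\int_0^r\pr{s<D\le s+a}ds=H(a)+H(r)-H(a+r)$. The formula follows.

(iii) Put $v(t):=\pr{X_t\ge0}$. As in \eqref{eq:ladder},
$\pr{X_t\ge j}=(u^{*j}*v)(t)$ for $j\ge0$. By Lemmas~\ref{lem:deconv} and
\ref{lem:key},
$$\pr{N_t\ge i}=\sum_{k\ge0}p_k(-H(t))\,(u^{*(i+k)}*v)(t),\qquad i\ge0.$$
For $i=0$ this is the equation for $v$, and for $i=1$ it shows that
$h(t)=\pr{N_t=0}$. If $g$ is the difference of two bounded solutions, then
$G:=\sup_te^{-\gamma t}|g(t)|$ satisfies $G\le(e^{\alpha\hat u(\gamma)}-1)G$, so
$g=0$.

In the original queue, a proportion $\rho\kappa/(1+\rho\kappa)$ of the
customers find the server busy. They are the customers of the slot system, and
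the others are not lost. Consider the time-stationary slot system, in which the
slots form a stationary renewal process of rate $\mu$. Our stationary system is
its Palm version. By Mecke's formula \cite{LP}, the lost customers with patience
in $A$ have intensity $\lambda\esp{\ell(D)\car_A(D)}$, where $\ell(d)$ is the
probability that an additional customer with window $[-d,0]$ is lost.

By Lemma~\ref{lem:priority}, this customer is lost if and only if the last
$0$-free slot before time $0$, in the system without it, precedes $-d$. Given a
slot at $-a$, this slot is $0$-free with probability $f(a)$. By
Lemma~\ref{lem:priority}(ii), it is then the last such slot with probability
$h(a)$. Campbell's formula gives $\ell(d)=\mu\int_d^\infty f(a)h(a)\,da$.
\end{proof}

\section{Comparison of patience distributions}
\label{sec:order}
The patience enters $E(H,F)$ only through $H$. We now show that the dependence
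of $\kappa$ on $H$ is monotone. Quantities associated with a second integrable
patience $\tilde D$ carry a tilde.

\begin{theorem}
\label{thm:order}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\mathbf E[D\wedge t]\le\mathbf E[\tilde D\wedge t]$ for all $t>0$;
\item $\kappa\le\tilde\kappa$, that is $\pi\ge\tilde\pi$, for every $\lambda$
and every $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a), and condition on $S_1,\dots,S_n$. For a finite family $\xi$ of
windows, let $r(\xi)$ be the largest size of a matching between these slots and
$\xi$, each slot being matched to a window that contains it.

EDF produces a largest matching \cite{Glover}. Let us recall why. Let $s$ be
the first slot lying in some window, and $I$ the window containing $s$ that
ends first. A largest matching uses at least one of $s$ and $I$. If it uses
only one, replace the corresponding pair by $(s,I)$. If it contains distinct
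pairs $(s,I')$ and $(s',I)$, then $s'\in I'$, and we replace them by $(s,I)$
and $(s',I')$. So some largest matching contains $(s,I)$, and we conclude by
induction.

Let $\xi$ now be the family of all the windows that meet $[0,S_n]$. It is a
Poisson process with a finite intensity measure $\Lambda$. On average, $\alpha$
of these windows begin before $0$. Hence
\begin{equation}
\label{eq:match}
\esp{r(\xi)}-\alpha\le n-\esp{U_{S_n}}\le\esp{r(\xi)}.
\end{equation}

Let $\Xi(\xi)$ be the set of slots missed by at least one largest matching.
Adding a window $I$ increases $r$ by one if $I$ meets $\Xi(\xi)$, and leaves it
unchanged otherwise. For $s\in\Xi(\xi)$, let $g_s$ be the distance from $s$ to
the previous point of $\Xi(\xi)$, with $g_s=\infty$ for the first point. The set
of $t$ such that $[t,t+d]$ meets $\Xi(\xi)$ has Lebesgue measure
$\sum_sd\wedge g_s$. Therefore, with $H(\infty)=\alpha$,
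$$\int\bigl(r(\xi+\delta_I)-r(\xi)\bigr)\,\Lambda(dI)=\sum_{s\in\Xi(\xi)}H(g_s).$$
For $z\in[0,1]$, let $\xi_z$ be a Poisson process of intensity
$\Lambda_z=(1-z)\Lambda+z\tilde\Lambda$, of total mass $|\Lambda_z|$. Since $r$
is bounded, the series
$\esp{r(\xi_z)}=e^{-|\Lambda_z|}\sum_k\frac1{k!}\int r\,d\Lambda_z^{\otimes k}$
can be differentiated term by term. This is the perturbation formula of
\cite[Chapter~19]{LP}, and it gives
\begin{align*}
\frac d{dz}\esp{r(\xi_z)}
&=\int\esp{r(\xi_z+\delta_I)-r(\xi_z)}(\tilde\Lambda-\Lambda)(dI)\\
&=\mathbf E\Bigl[\sum_{s\in\Xi(\xi_z)}\bigl(\tilde H(g_s)-H(g_s)\bigr)\Bigr]\ge0.
\end{align*}
With \eqref{eq:match}, and after averaging over the slots, we get
$\mathbf E[\tilde U_{S_n}]\le\mathbf E[U_{S_n}]+\tilde\alpha$. Dividing by $n$
and letting $n\to\infty$ yields $1/\tilde\kappa\le1/\kappa$.

Conversely, take $F=\delta_t$. Then $\kappa-1\ge\pr{L\ge2}=1-e^{-H(t)}$. A
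customer can be served only if its window contains the first slot after its
arrival. There are on average $H(t)$ such customers per block, so
$1-1/\kappa\le H(t)$. Thus $\kappa=1+\lambda\esp{D\wedge t}+O(\lambda^2)$ as
$\lambda\to0$, and (b) implies (a).
\end{proof}

Jensen's inequality gives the following consequence.
\begin{corollary}
\label{cor:det}
Among all patience distributions of mean $d$, the deterministic one has the
smallest loss probability under EDF. This minimum is given by \eqref{eq:pi} and
\eqref{eq:det}.
\end{corollary}

\section{Preemptive service}
\label{sec:pre}
In this section only, we consider the model of \cite{KLRS} with Poisson
arrivals. The server always works on the customer present with the earliest
deadline. A customer leaves when its service is completed or its deadline is
reached, and in the second case its remaining work is lost. The customers carry
i.i.d.\ pairs $(\sigma,D)$ of positive integrable service and patience times,
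and $\sigma$ and $D$ may be dependent.

Let $u$ be the law of the busy period, and $\beta$ its mean. This mean is
finite, by comparison with the M/GI/$\infty$ queue with service times $D$. The
server is busy a fraction $\lambda\beta/(1+\lambda\beta)$ of the time, so the
fraction of work that is lost equals
$$1-\frac{\beta}{(1+\lambda\beta)\,\esp\sigma}.$$
Let $\Lambda_t(dx):=\lambda\esp{D\wedge t;\,\sigma\in dx}$, a measure of mass
$H(t)$. For $t,x\ge0$ and a bounded Borel function $g$, put
\begin{gather*}
\Gamma_t:=e^{H(t)}\sum_{k\ge0}\frac{(-1)^k}{k!}\Lambda_t^{*k},\qquad
\eta_x:=\delta_x*\sum_{k\ge0}p_k(\lambda x)\,u^{*k},\\
\cE_ug(t):=\int(\eta_x*g)(t)\,\Gamma_t(dx).
\end{gather*}

\begin{theorem}
\label{thm:pre}
There is exactly one pair $(u,v)$, made of a probability measure on
$(0,\infty)$ and a bounded Borel function on $\R_+$, such that for all $t\ge0$,
\begin{equation}
\label{eq:pre}
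\cE_uv(t)=1,\qquad
\cE_u(u*v)(t)=\pr{D\le t}+\esp{\car_{\{D>t\}}\,\cE_u(\eta_\sigma*v)(t)}.
\end{equation}
Its first component is the law of the busy period.
\end{theorem}
\begin{proof}
Let $u$ be the law of the busy period, and start the queue empty. Let $X_t$ be
the cumulative idle time minus the workload, and $v(t):=\pr{X_t\ge0}$. The idle
time reaches $a\ge0$ at an instant of law $\eta_a$. Before this instant $X<a$,
and at this instant the queue is a.s.\ empty. Hence
$\pr{X_t\ge a}=(\eta_a*v)(t)$.

Let $N_t$ be the time in $[0,t]$ not spent on customers of deadline at most
$t$. Let $Z_t$ be the total service requirement of the customers arrived in
$(0,t]$ with deadline larger than $t$. As in Lemma~\ref{lem:key},
$X_t=N_t-Z_t$, and $Z_t$ is independent of $N_t$. The law of $Z_t$ is compound
Poisson with L\'evy measure $\Lambda_t$, and $\Gamma_t$ is its inverse for
convolution. Since $\eta_{a+x}=\eta_a*\eta_x$,
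$$\pr{N_t\ge a}=\int\pr{X_t\ge a+x}\Gamma_t(dx)=\cE_u(\eta_a*v)(t).$$
For $a=0$, this is the first equation.

Now add at time $0$ a customer with an independent pair $(\sigma,D)$, and let
$X^*$ be the resulting process. It is negative during the first busy period, so
$\pr{X^*_t\ge a}=(\eta_a*u*v)(t)$ for $a\ge0$. Again $X^*_t=N^*_t-Z_t$, with
$N^*_t$ independent of $Z_t$. If $D\le t$, then $N^*_t$ is the time not spent on
customers of deadline at most $t$, so it is nonnegative. If $D>t$, then
$N^*_t=N_t-\sigma$. The same deconvolution gives
$\cE_u(u*v)(t)=\pr{N_t^*\ge0}$, which is the second equation.

We turn to uniqueness. Multiply \eqref{eq:pre} by $e^{-H(t)}$, and isolate the
atom of $\Gamma_t$ at $0$ on the left-hand sides. We obtain
\begin{equation}
\label{eq:pre2}
\begin{aligned}
v(t)&=e^{-H(t)}+\int(\eta_x*v)(t)\,A_t(dx),\\
(u*v)(t)&=e^{-H(t)}\pr{D\le t}+\int(\eta_x*u*v)(t)\,A_t(dx)\\
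&\qquad+\int(\eta_x*v)(t)\,\bar A_t(dx).
\end{aligned}
\end{equation}
The signed measures $A_t$ and $\bar A_t$ do not depend on $(u,v)$. Since
$\Lambda_t\le\Lambda_\infty$ and $\sigma>0$, their total variations are
dominated by a single finite measure $A$ on $(0,\infty)$.

Let $(u,v)$ and $(u',v')$ be two solutions. Put
$\|g\|:=\sup_te^{-\gamma t}|g(t)|$ and $\Delta:=\|v-v'\|+\|(u-u')*v\|$. Factoring
$u-u'$ out of $u^{*k}-(u')^{*k}$ shows that $\eta_x-\eta'_x$ is the convolution of
$u-u'$ with a positive measure of mass $\lambda x$ carried by $[x,\infty)$. As
$xe^{-\gamma x}\le1/\gamma$, both $\|\eta_x*v-\eta'_x*v'\|$ and
$\|\eta_x*u*v-\eta'_x*u'*v'\|$ are at most
$(\lambda/\gamma+e^{-\gamma x})\Delta$. By \eqref{eq:pre2},
$$\Delta\le2\|v-v'\|+\|u*v-u'*v'\|
\le4\Delta\int\Bigl(\frac\lambda\gamma+e^{-\gamma x}\Bigr)A(dx).$$
For $\gamma$ large, this forces $\Delta=0$. Thus $v=v'$ and
$(\hat u-\hat u')\hat v=0$. By the first line of \eqref{eq:pre2} and Fubini's
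theorem, $v$ is not almost everywhere zero. Hence $\hat u=\hat u'$ on an
interval, and $u=u'$.
\end{proof}

\section{Applications}
\label{sec:app}
\subsection*{M/GI/1+M-EDF case}
Let $D$ be exponential of parameter $\theta$, so that $\alpha=\lambda/\theta$
and $K(t)=\alpha e^{-\theta t}$. For $n\ge1$, put
$$r_n:=\int_{(0,\infty)}e^{-n\theta t-H(t)}R(dt)
=\sum_{k\ge0}p_k(\alpha)\frac{\hat F((n+k)\theta)}{1-\hat F((n+k)\theta)}.$$
Consider the backward recursion
\begin{equation}
\label{eq:rec}
(b_n,c_n)=(1,r_n)-\sum_{k\ge1}\frac{(\alpha w_{n+k})^k}{k!}\,(b_{n+k},c_{n+k}),
\qquad w_n=\frac{c_n}{b_n+c_n}.
\end{equation}

\begin{theorem}[Loss probability with exponential patience]
\label{thm:exp}
Set $(b_n,c_n)=(1,0)$ for $n>M$, compute \eqref{eq:rec} for $n=M,\dots,1$, and
put
\begin{equation}
\label{eq:kM}
\kappa^{(M)}:=e^\alpha\Bigl(1-\sum_{k\ge1}\frac{(\alpha w_k)^k}{k!}\,b_k\Bigr).
\end{equation}
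Then $\kappa^{(M)}$ is well defined for $M$ large, and
$\kappa^{(M)}=\kappa+O(A^{-M})$ for every $A>1$.
\end{theorem}
\begin{proof}
We first exhibit an exact solution of \eqref{eq:rec}. With $B$ as in
\eqref{eq:B}, put
$$w_n:=\hat u(n\theta),\qquad
b_n:=e^{-\alpha}\hat B(n\theta)=e^{-\alpha w_n}\hat y(n\theta),\qquad
c_n:=\frac{b_nw_n}{1-w_n}\quad(n\ge1).$$
Since $-H=K-\alpha$, equations \eqref{eq:group} and \eqref{eq:omega} give
$$e^{-H}\cdot\omega_i=e^{-\alpha}\sum_{k\ge0}\frac{K^k}{k!}\cdot(u^{*(i+k)}*B).$$
Multiplication by $e^{-k\theta t}$ shifts the Laplace transform by $k\theta$.
Take the transforms at $n\theta$, first for $i=0$ and then for the sum over
$i\ge1$. As $\omega_0=\delta_0$ and $\sum_{i\ge1}\omega_i=R-\delta_0$, we get the
two coordinates of \eqref{eq:rec}. The first also holds for $n=0$. So for this
solution, the right-hand side of \eqref{eq:kM} is $e^\alpha b_0=\kappa$. Note
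that $z_n:=(b_n,c_n)\to(1,0)$, that $r_n\to0$, and that $b_n+c_n>0$.

Let $z_n^M$ be the truncated solution. For $z=(b,c)$, write $w(z):=c/(b+c)$ and
$\Phi_k(z):=(\alpha w(z))^kz/k!$. For $0<\varepsilon\le1/16$, use the norm
$\|z\|:=\max(\sqrt\varepsilon\,|b|,|c|)$, and let $V$ be the closed ball of
center $(1,0)$ and radius $\varepsilon$. On $V$ we have $|w|\le2\varepsilon$ and
$\|z\|\le2\sqrt\varepsilon$, and $w$ is $6$-Lipschitz. So $\Phi_k$ is Lipschitz
on $V$ with constant
$$\ell_k:=12\alpha\sqrt\varepsilon\,\frac{(2\alpha\varepsilon)^{k-1}}{(k-1)!}
+\frac{(2\alpha\varepsilon)^k}{k!}.$$
Choose $\varepsilon$ with $\sum_{k\ge1}A^k\ell_k\le1/2$. Then choose $n_0$ such
that $z_n\in V$ and $r_n\le\varepsilon/2$ for $n\ge n_0$, and let $M\ge n_0$. We
claim that for $n\ge n_0$,
$$z_n^M\in V\qquad\text{and}\qquad\|z_n^M-z_n\|\le\varepsilon A^{n-M}.$$
This is clear for $n>M$. If it holds for all indices larger than $n$, then,
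since $\Phi_k(1,0)=0$, the recursion gives
$$\|z_n^M-(1,0)\|\le\frac\varepsilon2+\varepsilon\sum_k\ell_k\le\varepsilon,\qquad
\|z_n^M-z_n\|\le\varepsilon A^{n-M}\sum_kA^k\ell_k.$$
This proves the claim. A fixed number of steps remains, including
\eqref{eq:kM}. In each of them, the terms of index at least $n_0$ contribute an
error $O(A^{-M})$. The finitely many others are smooth functions near the exact
values, because $b_n+c_n>0$. So the error remains $O(A^{-M})$.
\end{proof}

For instance, take exponential services and $\lambda=\mu=\theta=1$. For
$M=2,3,4,6$ one finds $\kappa^{(M)}\approx1.7819$, $1.7746$, $1.7748$, $1.7748$,
whence $\pi\approx0.3604$. The loss probability is $e^{-1}\approx0.3679$ under
FIFO, and the lower bound of Corollary~\ref{cor:det} is $1/3$.

\subsection*{M/D/1+GI-EDF case}
For unit service durations, the measures in Theorem~\ref{thm:series} are point
masses. If $D\le d$ with $d$ a positive integer, the loss probability is then
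an elementary function of $\lambda$ and $H(1),\dots,H(d)$, computed in $O(d^3)$
operations. For example, for any patience distribution carried by $[0,3]$,
$$\kappa=e^\alpha-K(1)e^{K(1)}-K(2)e^{K(2)}
\Bigl(1-\bigl(1+\tfrac12K(2)\bigr)e^{H(2)-2H(1)}\Bigr).$$
This follows from \eqref{eq:kappan}, since $N_1=1$ and
$\pr{N_2=2}=e^{H(2)-2H(1)}$.

\subsection*{Two classes of deadlines}
Suppose that customers of patience $d_1$ arrive at rate $\lambda_1$, and
customers of patience $d_2>d_1$ at rate $\lambda_2$. The common service
distribution $F$ is arbitrary. With $K_1(t):=\lambda_1(d_1-t)^+$, put
$$B_1:=\sum_{n\ge0}p_n(-K_1)\cdot F^{*n},\qquad
C_1:=\sum_{n\ge0}\sum_{l=0}^np_l(-K_1)\cdot F^{*n}.$$

\begin{proposition}
We have $\kappa=W(d_2)$, where $W$ is the right-continuous function whose
Laplace transform is
$$\hat W(s)=\frac{\hat B_1(s)\,\hat C_1(s)}{s\,\hat C_1(s)-\lambda_2\hat B_1(s)},
\qquad s>2\lambda_2.$$
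\end{proposition}
\begin{proof}
Let $\bar u$, $\bar B$ and $\bar\omega_j$ refer to the queue fed by the first
class alone. By \eqref{eq:deconv} with $c=-K_1$,
\begin{equation}
\label{eq:two}
\bar u^{*i}*\bar B=\sum_{l\ge0}p_l(-K_1)\cdot\bar\omega_{i+l}.
\end{equation}
On $[0,d_1]$ we have $\bar\omega_n=F^{*n}$, and beyond $d_1$ we have $K_1=0$.
Hence $\bar B=B_1$ and $\sum_i\bar u^{*i}*B_1=C_1$. The Laplace transform of
$\bar u$ is therefore $1-\hat B_1/\hat C_1$.

In the system started at $0$, the deadlines of the second class exceed $d_2$.
By Lemma~\ref{lem:priority}, $\omega_j=\bar\omega_j$ on $[0,d_2]$. Moreover,
$K(t)=K_1(t)+\lambda_2(d_2-t)^+$. From \eqref{eq:kappan}, \eqref{eq:group} and
\eqref{eq:two}, we get $\kappa=W(d_2)$ with
$$W(x):=\sum_{k\ge0}\int_{[0,x]}p_k\bigl(-\lambda_2(x-t)\bigr)\,(\bar u^{*k}*B_1)(dt).$$
The function $x\mapsto p_k(-\lambda_2x)$ has transform
$(-\lambda_2)^k/(s-\lambda_2)^{k+1}$, and it remains to sum a geometric series.
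\end{proof}

\subsection*{M/M/$c$+GI-EDF system}
Consider $c$ exponential servers of rate $\mu$, and put $\rho=\lambda/(c\mu)$.
Let $\kappa$ be given by Theorem~\ref{thm:main} for $F$ exponential of
parameter $c\mu$. A period during which all the servers are busy is distributed
as a busy period of that single server queue. It lasts $\kappa/(c\mu)$ on
average, and $\rho\kappa-(\kappa-1)$ customers are lost in it on average.

For $j<c$, the fraction of time $P_j$ with $j$ busy servers is proportional to
$(c\rho)^j/j!$. The periods above begin at rate $\lambda P_{c-1}$, so that
$\sum_{j<c}P_j+\rho\kappa P_{c-1}=1$. Hence
$$\pi=\frac{1-(1-\rho)\kappa}{A_c+\rho\kappa},\qquad
A_c:=\frac{(c-1)!}{(c\rho)^{c-1}}\sum_{j=0}^{c-1}\frac{(c\rho)^j}{j!}.$$
This is a decreasing function of $\kappa$, because
$A_c\le\sum_{i<c}\rho^{-i}$ implies $(\rho-1)A_c<\rho$.

Finally, take one exponential server, with preemption and deadlines on the
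\emph{end} of service, as in \cite{KM,DJS11}. This queue is the slot system
itself, with Poisson slots of rate $\mu$. Its throughput is $\mu(1-1/\kappa)$,
so it loses a proportion $1-(\kappa-1)/(\rho\kappa)$ of its customers. In both
models, Theorem~\ref{thm:order} shows that deterministic patience minimizes the
losses for a given mean.

\begin{thebibliography}{ABKR18}
\bibitem[ABK15]{ABK} R.~Atar, A.~Biswas and H.~Kaspi, \emph{Fluid limits of
G/G/1+G queues under the nonpreemptive earliest-deadline-first discipline},
Math. Oper. Res. \textbf{40} (2015), 683--702.
\bibitem[ABKR18]{ABKR} R.~Atar, A.~Biswas, H.~Kaspi and K.~Ramanan, \emph{A
Skorokhod map on measure-valued paths with applications to priority queues},
Ann. Appl. Probab. \textbf{28} (2018), 418--481.
\bibitem[AS20]{AS} R.~Atar and Y.~Shadmi, \emph{Fluid limits for
earliest-deadline-first networks}, arXiv:2009.07169.
\bibitem[Bar57]{Barrer} D.~Y. Barrer, \emph{Queuing with impatient customers and
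ordered service}, Oper. Res. \textbf{5} (1957), 650--656.
\bibitem[BBH84]{BBH} F.~Baccelli, P.~Boyer and G.~H\'ebuterne,
\emph{Single-server queues with impatient customers}, Adv. Appl. Probab.
\textbf{16} (1984), 887--905.
\bibitem[Dal65]{Daley} D.~J. Daley, \emph{General customer impatience in the
queue GI/G/1}, J. Appl. Probab. \textbf{2} (1965), 186--205.
\bibitem[DJS11]{DJS11} S.~Das, L.~Jenkins and D.~Sengupta, \emph{Comparison of
loss ratios of different scheduling algorithms}, arXiv:1101.1466.
\bibitem[DJS13]{DJS13} S.~Das, L.~Jenkins and D.~Sengupta, \emph{Loss ratio of
the EDF scheduling policy with early discarding technique}, Inform. Process.
Lett. \textbf{113} (2013), 165--170.
\bibitem[DLS01]{DLS} B.~Doytchinov, J.~Lehoczky and S.~Shreve, \emph{Real-time
queues in heavy traffic with earliest-deadline-first queue discipline}, Ann.
Appl. Probab. \textbf{11} (2001), 332--378.
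\bibitem[DM08]{DM} L.~Decreusefond and P.~Moyal, \emph{Fluid limit of a heavily
loaded EDF queue with impatient customers}, Markov Process. Related Fields
\textbf{14} (2008), 131--158; arXiv:math/0512660.
\bibitem[Glo67]{Glover} F.~Glover, \emph{Maximum matching in a convex bipartite
graph}, Naval Res. Logist. Quart. \textbf{14} (1967), 313--316.
\bibitem[HTT89]{HTT} J.~Hong, X.~Tan and D.~Towsley, \emph{A performance
analysis of minimum laxity and earliest deadline scheduling in a real-time
system}, IEEE Trans. Comput. \textbf{38} (1989), 1736--1744.
\bibitem[IT15]{IT} Y.~Inoue and T.~Takine, \emph{Analysis of the loss
probability in the M/G/1+G queue}, Queueing Syst. \textbf{80} (2015), 363--386.
\bibitem[KLRS11]{KLRS} {\L}.~Kruk, J.~Lehoczky, K.~Ramanan and S.~Shreve,
\emph{Heavy traffic analysis for EDF queues with reneging}, Ann. Appl. Probab.
\textbf{21} (2011), 484--545.
\bibitem[KM06]{KM} M.~Kargahi and A.~Movaghar, \emph{A method for performance
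analysis of earliest-deadline-first scheduling policy}, J. Supercomput.
\textbf{37} (2006), 197--222.
\bibitem[LP18]{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson
process}, Cambridge University Press, 2018.
\bibitem[Moy13]{Moyal} P.~Moyal, \emph{On queues with impatience: stability, and
the optimality of Earliest Deadline First}, Queueing Syst. \textbf{75} (2013),
211--242.
\bibitem[PTW88]{PTW} S.~S. Panwar, D.~Towsley and J.~K. Wolf, \emph{Optimal
scheduling policies for a class of queues with customer deadlines to the
beginning of service}, J. ACM \textbf{35} (1988), 832--844.
\bibitem[Tak67]{Takacs} L.~Tak\'acs, \emph{Combinatorial methods in the theory
of stochastic processes}, Wiley, 1967.
\end{thebibliography}
\end{document}
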